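\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ot}{\widetilde{O}}
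\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}

\title{The Bit Complexity of Distributed Least Squares\\ at Every Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the randomized communication complexity of least squares regression in the coordinator model, up to logarithmic factors. With $s$ servers, $d$ variables and $L$-bit entries, a $(1+\eps)$-approximate solution costs
\[
\widetilde{\Theta}\big(d^2L+sdL\cdot\min\{d,\log(2/\eps)\}\big)
\]
bits. Ghadiri, Lee, Padmanabhan, Swartworth, Woodruff and Ye (STOC 2024) achieved $\Ot(sdL+d^2L/\eps)$, and obtained a logarithmic dependence on $1/\eps$ only for additive error and at a cost depending on the condition number. Our protocol has relative error and no dependence on the condition number.

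The main work is the lower bound, which allows any number of rounds. It shows that the bit length and the number of digits of accuracy multiply: each further group of polylogarithmically many digits costs about $sdL$ bits, until it is cheaper to send all the Gram matrices. Earlier lower bounds did not exceed $sdL+d^2L$ at any accuracy. The proof uses Kolmogorov complexity to follow the order in which a protocol learns the digits of the solution.
\end{abstract}

\section{Introduction}

When the rows of a regression problem are stored on many machines, the cost of solving it is often the cost of communication. The standard route to high accuracy is to build a preconditioner and then iterate, gaining a constant number of digits in each round. If we count bits instead of rounds, two difficulties appear. On an ill-conditioned input, one iterate can be as long as a server's entire Gram matrix. It is also unclear that iterating is the right approach, since it spends a vector of full-length numbers to gain a single digit.

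The bit complexity of distributed optimization was first studied by Tsitsiklis and Luo \cite{TL87}. Vempala, Wang and Woodruff \cite{VWW20} settled it for consistent linear systems. Ghadiri et al.\ \cite{GLP24} treated least squares, and theirs is the closest work to ours. Li, Lin and Woodruff \cite{LLW23} gave tight bounds in a different model, where the matrix is shared additively. For algorithms restricted to matrix-vector products, there are lower bounds on the number of products \cite{BHSW20,DEM26,Sha26}. These do not apply to arbitrary messages and do not involve the bit length.

\paragraph{Our setup.} We work in the model of \cite{VWW20,GLP24}.

\begin{definition}[Coordinator Model]
Each of $s$ servers has a private two-way channel to a coordinator, who decides which channel is used next. All parties share randomness. The cost of a protocol is the worst-case number of bits sent over all channels.
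\end{definition}

\begin{problem}[Least Squares Regression]\label{prob:ls}
Server $i$ holds $A^{(i)}\in\Z^{n_i\times d}$ and $b^{(i)}\in\Z^{n_i}$, with entries of absolute value at most $2^L$. Stacking them gives $A\in\Z^{n\times d}$ and $b\in\Z^n$. Let $\OPT=\min_x|Ax-b|$, where $|\cdot|$ is the Euclidean norm. Given $\eps\in(0,1]$, the coordinator must output, with probability at least $2/3$, a vector $\hat x$ with $|A\hat x-b|\le(1+\eps)\OPT$.
\end{problem}

\subsection{Our Contributions}

We give matching upper and lower bounds for Problem~\ref{prob:ls}. Table~\ref{tab} compares them with earlier results.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Source & Communication & Remarks\\
\midrule
\cite{VWW20} & $\Ot(sd^2L)$ & exact solution\\
\cite{GLP24} & $\Ot(sdL+d^2L/\eps)$ & \\
\cite{GLP24} & $\Ot(d^2L+sd(L+\log\kappa)\log(1/\eps))$ & additive error\\
Theorem~\ref{thm:upper} & $\Ot(d^2L+sdL\min\{d,\log(2/\eps)\})$ & \\
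\midrule
\cite{VWW20} & $\widetilde\Omega(d^2L+sd)$ & \\
\cite{GLP24} & $\widetilde\Omega(sdL)$ & bounded number of rounds\\
\cite{GLP24} & $\widetilde\Omega(sd\min\{L,\log(1/\eps)\})$ & additive error\\
Theorem~\ref{thm:lower} & $\widetilde\Omega(d^2L+sdL\min\{d,\log(2/\eps)\})$ & any number of rounds\\
\bottomrule
\end{tabular}
\caption{Least squares in the coordinator model. Here $\kappa$ is the condition number of $A$.}\label{tab}
\end{table}

\subsubsection{Least Squares Regression}

For $L$-bit matrices, $\log\kappa$ can be of order $dL$. The high-accuracy protocol of \cite{GLP24} then costs more than sending all Gram matrices, while their other protocol pays a factor $1/\eps$. We remove both losses.

\begin{theorem}[Upper Bound]\label{thm:upper}
Problem~\ref{prob:ls} can be solved with
\[
\Ot\big(d^2L+sdL\cdot\min\{d,\log(2/\eps)\}\big)\text{ bits of communication.}
\]
\end{theorem}

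In particular, inverse-polynomial accuracy costs $\Ot(sdL+d^2L)$ on every input, the same as constant accuracy.

\subsubsection{Lower Bounds}

The lower bounds of \cite{VWW20,GLP24} leave room for the sum $L+\log(1/\eps)$ in place of the product. \emph{Must a protocol pay for the bit length again at every stage of refinement?} We show that it must.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $s\ge2$, $L\ge1$ and $\eps\in(0,1]$, and let $d$ be at least a sufficiently large absolute constant. Every protocol for Problem~\ref{prob:ls} requires
\[
\widetilde\Omega\big(d^2L+sdL\cdot\min\{d,\log(2/\eps)\}\big)\text{ bits of communication,}
\]
already on inputs with $\poly(s,d)$ rows. The number of rounds is unrestricted.
\end{theorem}

\begin{corollary}
Exact least squares, and least squares with $\eps=2^{-d}$, have randomized complexity $\widetilde\Theta(sd^2L)$.
\end{corollary}

By comparison, consistent linear systems can be solved exactly with $\Ot(d^2L+sd)$ bits \cite{VWW20}.

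\subsection{Technical Overview}

\subsubsection{Least Squares Regression}

As in \cite{GLP24}, we run preconditioned Richardson iteration and transmit rounded differences of iterates. After scaling, such a difference is an integer vector $z$ whose entries may have $dL$ bits. The vector $Az$, however, has short entries. So the coordinator sends $z$ modulo a short integer, and each server still recovers its part of $Az$ exactly. Short integer residuals are familiar from exact linear solvers \cite{Dix82,Wan06}.

\subsubsection{Lower Bounds}

By symmetrization \cite{PVZ12} we pass to two players. Alice holds an $m\times D$ matrix $X$ and Bob a $D\times m$ matrix $Y$, where $D\approx d$ and $m\approx\min\{d,\log(1/\eps)\}$ up to logarithmic factors. They are told the leading half of the digits of $XY$, and must solve a regression problem whose matrix $W$ consists of the remaining digits. A proposed solution can be checked with one product by $W$ and one by $W^\top$. We therefore have to study how a protocol \emph{finds} the solution.

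In the spirit of direct-sum arguments \cite{BJKS04}, we choose windows of digits of $X$ and $Y$ about which the transcript says little, and we reveal all earlier digits. The mutual information between the two inputs is then only $\Ot(m^2)$, and communication cannot increase it. We treat it as a budget.

We first prove that the players learn the digits of the solution in order, block by block. This gives many moments at which one player, say Bob, knows a point $c$ near the solution but cannot halve its error. At such a moment we consider the product of Bob's window with $c$. If this product has no short approximate description, then publishing a noisy copy of it uses up $\Omega(m)$ bits of the budget. If it has one, then that description and the final answer expose a new correlation with Bob's window, so the transcript does say something about the window. Neither case can occur often enough.

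Kolmogorov complexity lets us run this argument on a single input. We use the rectangle inequality of Romashchenko and Zimand \cite{RZ18,RZ19}, and enumeration arguments of the kind found in effective proofs of projection theorems \cite{LS18}.

\subsection{Notation and Preliminaries}

Logarithms and digits are binary, and $\|\cdot\|$ is the operator norm. The symbols $\Ot,\widetilde\Omega,\widetilde\Theta$ hide powers of $\log(sndL)$, and no function of $\eps$ or $\kappa$. We use four published results.

\begin{fact}[{\cite[Section 2]{GLP24}}]\label{fact:embed}
With $\Ot(sdL+d^2L)$ bits, the coordinator can obtain a matrix $B$ such that, with probability at least $2/3$, we have $0.9|[A,b]z|\le|Bz|\le1.1|[A,b]z|$ for all $z\in\R^{d+1}$.
\end{fact}

\begin{fact}[\cite{VWW20}]\label{fact:vww}
Problem~\ref{prob:ls} requires $\widetilde\Omega(d^2L+sd)$ bits, already for $\eps=1$.
\end{fact}

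\begin{fact}[{\cite[Section 6.4]{GLP24}}]\label{fact:ip}
Let $\theta>0$ be small. Suppose the coordinator holds a unit vector $v\in\R^3$ and server $i$ holds a unit vector $w_i\in\R^3$. It is promised that either all $\langle v,w_i\rangle$ vanish, or exactly one is nonzero and has absolute value at least $\theta$. Deciding which, with bounded error and any number of rounds, requires $\Omega(s\log(1/\theta))$ bits.
\end{fact}

\begin{fact}[Cube slicing \cite{Bal89}]\label{fact:ball}
A section of a unit cube of codimension $q$ has volume at most $2^{q/2}$. Hence, if $\xi$ is uniform in a unit cube and each of $d_1,\dots,d_q$ is at distance at least $r$ from the span of its predecessors, then $(\langle\xi,d_i\rangle)_{i\le q}$ has density at most $(\sqrt2/r)^q$.
\end{fact}

\section{Regression in the Coordinator Model}

The protocol rests on the following observation. Put $\bar A=[A,b]$ and $G=2^Lnd$.

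\begin{lemma}\label{lem:mod}
Suppose the coordinator holds $z\in\Z^{d+1}$ with $|\bar Az|\le24G$. Then it can learn $A^\top\bar Az$ exactly with $O(sd\log G)$ bits, however large $z$ is.
\end{lemma}

\begin{proof}
It sends $z\bmod 49G$ to each server. Server $i$ computes $\bar A^{(i)}z\bmod49G$. This determines $\bar A^{(i)}z$, whose entries are integers in $[-24G,24G]$. The server returns $(A^{(i)})^\top\bar A^{(i)}z$, whose entries have $O(\log G)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Sending all Gram matrices costs $\Ot(sd^2L)$, so it suffices to achieve $\Ot(d^2L+sdL\log(2/\eps))$.

Obtain $B$ from Fact~\ref{fact:embed}. Let $x'$ minimize $|B(x,-1)|$, and let $\theta$ be the minimum. Then $0.9\,\OPT\le\theta\le1.1\,\OPT$ and $|Ax'-b|\le\theta/0.9$. If $\theta=0$, output $x'$. Otherwise let $x^\star$ be an optimum. By Pythagoras, $|A(x'-x^\star)|\le0.7\theta$.

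Let $M$ be the Gram matrix of the first $d$ columns of $B$. Since $0.81A^\top A\preceq M\preceq1.21A^\top A$, the map $\Phi(x)=x-M^\dagger A^\top(Ax-b)$ shrinks $|A(x-x^\star)|$ by a factor of at least $4$.

Let $\gamma_0\le1$ be the power of two in $(\theta/(8G),\theta/(4G)]$, and put $\gamma_t=2^{-t}\gamma_0$. Define $x_0$ by rounding $x'$ to $\gamma_0\Z^d$, and $x_t$ by rounding $\Phi(x_{t-1})$ to $\gamma_t\Z^d$. The rounding in step $t$ moves $Ax_t$ by at most $G\gamma_t/2\le2^{-t}\theta/8$. By induction,
\[
|A(x_t-x^\star)|\le2^{-t}\theta .
\]
Therefore the integer vectors $z_0=\gamma_0^{-1}(x_0,-1)$ and $z_t=\gamma_t^{-1}(x_t-x_{t-1},0)$ satisfy $|\bar Az_t|\le24G$. Since $A^\top(Ax_t-b)=\sum_{r\le t}\gamma_rA^\top\bar Az_r$, each step needs one call to Lemma~\ref{lem:mod}. For $t=\lceil\log(2/\eps)\rceil$ we have $|Ax_t-b|\le\OPT+2^{-t}\theta\le(1+\eps)\OPT$.
\end{proof}

\section{Lower Bounds}

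\subsection{Lower Bound Primitives}

For $X\in[0,1)^{m\times D}$ and $Y\in[0,1)^{D\times m}$, define
\[
P(X,Y)=\lfloor2^LXY\rfloor-2mI,\qquad W(X,Y)=2^LXY-P(X,Y).
\]
The floor is taken entrywise. All singular values of $W(X,Y)$ lie in $[m,3m]$.

\begin{problem}\label{prob:two}
Alice receives $\cA=(X,\beta)$, where $\beta\in[0,1)^m$, and Bob receives $\cB=Y$. All entries are independent uniform multiples of $2^{-L}$ in $[0,1)$. Both players are told $P=P(X,Y)$. At most $s$ further pairs $(X^{(i)},\beta^{(i)})$ of the same format are fixed in advance. With $\eta=2^{-L}$ and $W=W(X,Y)$, let
\begin{align*}
f(x,\delta)&=|Wx+\eta X\delta-\beta|^2+\Psi(x,\delta),\qquad x\in\R^m,\ \delta\in\R^D,\\
\Psi(x,\delta)&=|x|^2+|\delta|^2+\sum_i\big|W(X^{(i)},Y)x+\eta X^{(i)}\delta-\beta^{(i)}\big|^2 .
\end{align*}
Bob, who knows $\Psi$, must output a point at which $f\le\min f+2^{-2k}$.
\end{problem}

\begin{theorem}\label{thm:two}
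Let $\lambda$ be a sufficiently large integer. Suppose that $smDL\le2^\lambda$, that $\min\{m,L,D/m\}\ge\lambda^{30}$, and that $k=m\lambda^8$. Then every deterministic protocol that solves Problem~\ref{prob:two} with probability at least $1/2$ uses more than $mDL/\lambda^{21}$ bits.
\end{theorem}

We first deduce Theorem~\ref{thm:lower}, and then prove Theorem~\ref{thm:two} in Section~\ref{sec:core}.

\subsection{Reduction to Linear Regression}

We use symmetrization in the following form. Suppose that servers $1,\dots,s-1$ receive independent random data, and that a protocol has cost $\mathcal C$ and error at most $1/3$. A uniformly chosen one of these servers exchanges more than $6\mathcal C/(s-1)$ bits with probability at most $1/6$. So we can fix a server, the coins, and the data of the other $s-2$ servers such that, with probability at least $1/2$, the output is correct and the chosen server exchanges at most $6\mathcal C/(s-1)$ bits.

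Theorem~\ref{thm:two} needs both $L$ and $\log(1/\eps)$ to be at least polylogarithmic. The next two propositions cover the other cases. The first spreads long numbers over chains of variables, a standard device (see, e.g., \cite{Wan26}).

\begin{proposition}[Constant accuracy]\label{prop:const}
If $d\ge C$ and $dL\ge C\log s$ for a large constant $C$, then Problem~\ref{prob:ls} with $\eps=1$ requires $\Omega(sdL)$ bits.
\end{proposition}

\begin{proof}
Let $B=2^L$ and $q=4\lfloor d/12\rfloor$. We reduce from Fact~\ref{fact:ip} with $s-1$ servers and $\theta=B^{-q/2}$. The variables are $z_{c,t}$ for $c\in[3]$ and $t\in[q]$. For a unit vector $w$, choose integers $|w_{c,t}|\le B$ with $|w_c-\sum_tw_{c,t}B^{-t}|\le B^{-q}$, and let $\mathrm{row}(w)=\sum_{c,t}w_{c,t}z_{c,t}$.

Server $i$ holds $\mathrm{row}(w_i)$ with target $0$. The coordinator simulates the last server. That server holds, with target $0$, all rows $z_{c,t}-Bz_{c,t+1}$, together with $\mathrm{row}(u_1)$ and $\mathrm{row}(u_2)$ for an orthonormal basis $u_1,u_2$ of $v^\perp$. It also holds the row $z_{c^*,3q/4}$ with target $1$, where $c^*$ maximizes $|v_c|$.

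Put $\xi_c=Bz_{c,1}$. If all residuals are at most $r$ in absolute value, then $|z_{c,t}-B^{-t}\xi_c|\le r$, and so
\[
|\mathrm{row}(w)-\langle w,\xi\rangle|\le3qBr+2B^{-q}|\xi| .
\]
If all inner products vanish, the point $z_{c,t}=B^{3q/4-t}v_c/v_{c^*}$ shows that $\OPT=O(\sqrt sB^{-q/4})\le1/8$. The output then has $r\le1/4$, so $|\xi|\ge B^{3q/4}/2$.

In the other case $r\le2$, because $\OPT\le1$. For some $i$, the matrix with rows $u_1,u_2,w_i$ has smallest singular value at least $\theta/2$. Hence $|\xi|=O(qB^{1+q/2})<B^{3q/4}/2$. So $|\xi|$ distinguishes the two cases.
\end{proof}

\begin{proposition}[Short entries]\label{prop:short}
Let $\mu=\min\{d,\log(2/\eps)\}\ge C\log(sd)$ for a large constant $C$. Then Problem~\ref{prob:ls} requires $\Omega(sd\mu/\log(sd))$ bits, even with entries in $\{0,\pm1\}$.
\end{proposition}

\begin{proof}
Let $s'=s-1$ and $r=\lfloor c\mu/\log(sd)\rfloor$ for a small constant $c$. The variables are $(x',x'')\in\R^{d-r}\times\R^r$. Server $i\le s'$ draws a uniform $V_i\in\{0,1\}^{(d-r)\times r}$ and holds $s'$ copies of the rows $x'-V_ix''$, with target $0$. With $V=\sum_iV_i$, these rows contribute
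\[
|s'x'-Vx''|^2+x''^\top Gx'',\qquad G=s'\sum_iV_i^\top V_i-V^\top V .
\]
Let $B=8s^2d^2$, and let $N$ be the adjacency matrix of a path on $r$ vertices. The integer matrix $BI-N-G$ is strictly diagonally dominant. It is thus the Gram matrix of $\poly(s,d)$ rows of the form $e_a$ or $e_a\pm e_b$, one of which is $e_1$. The last server holds these rows on $x''$, with target $1$ for that one row and $0$ for the others.

The optimum has $x''=\theta:=(BI-N)^{-1}e_1$. Here $\theta_1\ge1/B$, and backward induction gives $\theta_{a+1}/\theta_a\in[1/B,2/B]$. So distinct values of $V_i$ give vectors $V_i\theta$ at distance at least $B^{-r}/2$. Since $\OPT\le1$, a correct output satisfies $|s'x'-V\theta|\le\sqrt{3\eps}(1+sd)<B^{-r}/4$.

After symmetrization, the output is a function of $G$ and the transcript of the chosen server $i$. These two therefore determine $V_i$ for half of its values. As $G$ has only $O(r^2\log(sd))\le dr/4$ bits, the transcript has $\Omega(dr)$ bits.
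\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fact~\ref{fact:vww} gives the term $d^2L$. Let $\mu=\min\{d,\log(2/\eps)\}$ and $\lambda=\lceil\log(sd^2L)\rceil$. If $\mu\le\lambda^{70}$, use Proposition~\ref{prop:const}, or Fact~\ref{fact:vww} when $dL<C\log s$. If $\mu>\lambda^{70}$ and $L\le\lambda^{31}$, use Proposition~\ref{prop:short}.

Otherwise put $m=\lfloor\mu/\lambda^{31}\rfloor$ and $D=d-m$, and consider Problem~\ref{prob:two} with word length $L'=\lfloor L/3\rfloor$. The hypotheses of Theorem~\ref{thm:two} hold. Draw $Y$ and $(X^{(i)},\beta^{(i)})_{i<s}$ independently. On variables $(x,y)\in\R^m\times\R^D$, server $i<s$ holds the residuals
\[
2^{L'}X^{(i)}y-P(X^{(i)},Y)x-\beta^{(i)},
\]
and server $s$ holds the residuals $x$ and $\delta:=2^{2L'}(y-Yx)$. After multiplication by $2^{L'}$, all entries are integers of absolute value at most $2^L$.

Symmetrize over the pairs $(X^{(i)},\beta^{(i)})$, keeping $Y$ random. Alice plays the chosen server and Bob plays everyone else. In the variables $(x,\delta)$, the squared objective is exactly $f$. Since $\min f\le sm$, a correct output has excess at most $3\eps sm\le2^{-2k}$. Theorem~\ref{thm:two} gives $6\mathcal C/(s-1)\ge mDL'/\lambda^{21}$, so $\mathcal C=\widetilde\Omega(sdL\mu)$.
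\end{proof}

\begin{remark}
The last family has $\log\kappa=O(L)$, and $|b|\le\sqrt{sm}$ before scaling. The proof therefore also applies to the additive guarantee of \cite{GLP24}. So the product $L\log(1/\eps)$ in their high-accuracy bound cannot in general be replaced by a sum.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:two}}\label{sec:core}

Suppose that a protocol with at most $mDL/\lambda^{21}$ bits exists. We fix the parameters
\[
u=\lambda^2,\qquad U=\lambda^4,\qquad h=m/\lambda,\qquad J=m\lambda^3,\qquad\Delta=mD/\lambda^{17}.
\]
We will divide the solution into $J$ blocks of $U$ digits, and regard a block as known once $h$ bits of advice determine it. All implicit constants are absolute, and $o(\cdot)$ refers to $\lambda\to\infty$.

\subsubsection{Kolmogorov Complexity Setup}

Let $\K(\chi\mid S)$ be the length of the shortest program that outputs $\chi$ on input $S$. Programs are also given the parameters, the fixed pairs and the protocol. Put $\I(\chi:\chi'\mid S)=\K(\chi\mid S)-\K(\chi\mid\chi',S)$.

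All our objects have complexity $2^{O(\lambda)}$. Hence the chain rule, and the symmetry and nonnegativity of $\I$, hold up to $O(\lambda)$ \cite{SUV17}. When we say that something is computable or enumerable from $S$, we allow $O(\lambda)$ bits of advice. An element of a set $\mathcal S$ enumerable from $S$ has complexity at most $\log|\mathcal S|+O(\lambda)$ given $S$. Points are rational vectors.

Write $\corr(S)=\I(\cA:\cB\mid S)$. Expanding $\I(\cA:\cB,\chi\mid S)$ in two ways gives
\begin{equation}\label{eq:publish}
\corr(S,\chi)\le\corr(S)+\K(\chi\mid\cB,S)-\I(\cA:\chi\mid S)+O(\lambda).
\end{equation}
The same holds with the players exchanged. The next lemma is due to Romashchenko and Zimand \cite{RZ18,RZ19}; we include its short proof.

\begin{lemma}\label{lem:rect}
Let $\{\mathcal R_o\}$ be a family of combinatorial rectangles, decidable from $S$, such that each input pair lies in at most $\mu$ of them. If $(\cA,\cB)\in\mathcal R_o$, then $\corr(S,o)\le\corr(S)+\log\mu+O(\lambda)$. In particular, appending the transcript of a protocol increases $\corr$ by at most $O(\lambda)$.
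\end{lemma}

\begin{proof}
We condition on $S$ and omit $O(\lambda)$ terms. Let $\mathcal X$ and $\mathcal Y$ be the sets of strings of complexity at most $\K(\cA)$ and $\K(\cB)$. Let $\mathcal X_o\times\mathcal Y_o=\mathcal R_o\cap(\mathcal X\times\mathcal Y)$, and let $2^r$ be its size. Then $\K(\cA\mid o)+\K(\cB\mid o)\le r$. The indices whose intersection has size at least $2^{\lfloor r\rfloor}$ are enumerable, so $\K(o)\le\K(\cA)+\K(\cB)+\log\mu-r$. Now use $\K(\cA,\cB\mid o)\ge\K(\cA,\cB)-\K(o)$.
\end{proof}

\subsubsection{Choosing an Input and a Window of Digits}

From now on $(x,\delta)$ is the exact minimizer of $f$, and $v=Wx+\eta X\delta-\beta$. These vectors have norm $2^{O(\lambda)}$. With $\psi=\frac12\nabla_x\Psi$, the optimality conditions are
\begin{equation}\label{eq:opt}
W^\top v=-\psi(x,\delta),\qquad \eta X^\top v=-\tfrac12\nabla_\delta\Psi(x,\delta).
\end{equation}

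We add one last message to the protocol. Given his output $(\hat x,\hat\delta)$, Bob sends $\hat x$ and $Y\hat x+\eta^2\hat\delta$ to $k+2L$ places. Note that $v=2^LX(Yx+\eta^2\delta)-Px-\beta$. So if the protocol succeeds, it ends with Bob knowing $x$ and Alice knowing $v$, each to within $2^{1-k}$.

Let $\pi_t$ be the first $t$ bits of the transcript. Let $T$ consist of $P$, the whole transcript, and the vectors $x,\delta,v,Yx,X^\top v$ to $k+2L$ places. The length of $T$ is $O(mDL/\lambda^{21})$.

For integers $a+b=L-u$, write
\[
X=\tilde X+2^{-a}X_1,\qquad Y=\tilde Y+2^{-b}Y_1 .
\]
Here $\tilde X$ and $\tilde Y$ are determined by the first $a$ and $b$ digits, and $X_1,Y_1$ have entries in $[-\frac12,\frac12)$. By the digits of $X_1$ we mean the digits of $X$ after position $a$, and likewise for $Y_1$. Put
\[
Z=\big(\tilde X,\ \tilde Y,\ \lfloor2^LX\tilde Y\rfloor,\ \lfloor2^L\tilde XY\rfloor,\ P\big).
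\]
Let $R_A$ and $R_B$ be the fractional parts of $2^LX\tilde Y$ and $2^L\tilde XY$. Given $Z$, Alice knows $R_A$ and Bob knows $R_B$. Expanding the product gives
\begin{equation}\label{eq:decomp}
W=2^uX_1Y_1+R_A+R_B+R_0,
\end{equation}
where $R_0=\lfloor2^LX\tilde Y\rfloor+\lfloor2^L\tilde XY\rfloor-2^L\tilde X\tilde Y-P$ is determined by $Z$. By \eqref{eq:decomp}, $\|R_0\|\le2^{u+O(\lambda)}$.

Define the \emph{deficiency}
\[
\df(X_1\mid S)=5UmD-\K(\text{first $5U$ digits of }X_1\mid S),
\]
and likewise for $Y_1$. If these digits belong to a set that is enumerable from $S$ and contains a $2^{-\gamma}$ fraction of all digit arrays, then $\df(X_1\mid S)\ge\gamma-O(\lambda)$.

\begin{lemma}\label{lem:window}
There are an input and a choice of $a,b$ with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The protocol succeeds, and $\K(\cA,\cB)$ is at least the number of input bits minus $O(1)$.
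\item All eigenvalues of $X_1X_1^\top$ and of $Y_1^\top Y_1$ lie in $[D/20,D]$.
\item $\df(X_1\mid\cB,Z,T)=O(\Delta)$ and $\df(Y_1\mid\cA,Z,T)=O(\Delta)$.
\item $\corr(Z)=O(m^2u)$.
\item Let $Z^B$ consist of $Z$, the first $2u$ digits of $Y_1$ and the first $u$ digits of $R_B$. Then $\corr(Z^B)=O(\lambda)$. The same holds for $Z^A$, defined with $X_1$ and $R_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ range over the multiples of $5U$ in $[L/3,2L/3]$. For each $a$, the entries of $X_1$ and $Y_1$ are independent and bounded, with exponentially small mean and variance $\frac1{12}-o(1)$. So (b) fails with probability $e^{-\Omega(D)}$ \cite[Section 4.6]{Ver18}.

An entry of $2^LXY$ is uniform modulo $1$ on the multiples of $2^{-L}$ whenever the corresponding column of $2^LY$ has an odd entry. So with probability $1-o(1)$, no entry of $2^LXY$ is within $2^{-3\lambda}$ of an integer.

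At least a quarter of all inputs have this property, satisfy (b) for every $a$, and make the protocol succeed. By counting, one of them satisfies (a). Fix it. Then $\I(\cA:\cB)=O(\lambda)$.

For (c), note that $\K(X\mid\cB,T)\ge mDL-O(mDL/\lambda^{21})$. The $\Omega(L/U)$ windows $(a,a+5U]$ are disjoint. By the chain rule, the quantities $\df(X_1\mid\tilde X,\cB,T)$ sum over $a$ to $O(mDL/\lambda^{21})$, and each is at least $-O(1)$. The same holds for $Y$. So for some $a$ both deficiencies are $O(mDU/\lambda^{21})=O(\Delta)$.

By the bound on $R_0$, each of the last three components of $Z$ has complexity $O(m^2u)$ given the other four. Thus $\K(Z\mid\tilde X,\cB,T)=O(m^2u)=O(\Delta)$, and symmetrically for Alice. This proves (c).

The first four components of $Z$ form the transcript of a protocol. Lemma~\ref{lem:rect} and \eqref{eq:publish} now give (d).

For (e), continue that protocol by letting Bob send the extra digits. Alice then knows $2^LXY$ to within $2^{-u+O(\lambda)}$, so she can compute $P$ and send it. Hence all of $Z^B$ is a transcript, and Lemma~\ref{lem:rect} applies.
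\end{proof}

We keep this input and this window for the rest of the proof.

\subsubsection{Cells and Certificates}

For $c,c'\in\R^m$ define
\begin{align*}
y(c)&=Y_1c+2^{-a-u}\eta\delta,& y'(c)&=R_Bc+\eta\tilde X\delta,\\
p(c')&=X_1^\top c',& p'(c')&=R_A^\top c' .
\end{align*}
By \eqref{eq:opt} and \eqref{eq:decomp},
\begin{align}
2^uX_1\,y(c)+y'(c)+(R_A+R_0)c&=v+\beta+W(c-x),\label{eq:F}\\
2^uY_1^\top p(c')+p'(c')+(R_B+R_0)^\top c'&=-\psi(x,\delta)+W^\top(c'-v).\label{eq:B}
\end{align}

A \emph{cell of level $\ell$} is a cube of the grid $\sigma+2^{-\ell}\Z$, taken in each coordinate. We choose the shift $\sigma$ to have the following \emph{margin property}: for every $0\le\ell\le k$, each coordinate of $x,v,y(x),y'(x),p(v),p'(v)$ is at distance at least $2^{-\ell-5\lambda}$ from that grid. To see that this is possible, take a prime $N\in(2^{4\lambda},2^{4\lambda+1})$ and try $\sigma=i/N$ for $0\le i<N$. Each pair of a coordinate and a level excludes at most two values of $i$. In particular, $\sigma$ has complexity $O(\lambda)$.

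Write $x[\ell]$ and $v[\ell]$ for the centers of the level-$\ell$ cells of $x$ and $v$. Put $x_j=x[jU]$ and $v_j=v[jU]$ for $j\ge1$. The \emph{certificate} $O_j$ consists of $x_j$, $v_j$, and the cells of level $jU-u$ that contain $y(x),y'(x),p(v),p'(v)$. We let $O_0$ be empty, with all its centers equal to $0$. We only use $j\le J+2$. Then $O_j$ determines $O_{j-1}$ and is computable from $(Z,T)$.

The second equation in \eqref{eq:opt} expresses $\delta$ as an affine function of $x$ and $X^\top v=\tilde X^\top v+2^{-a}p(v)$. Bob knows this function, and it is $2^{O(\lambda)}$-Lipschitz. Also, $\delta$ enters $y$, $y'$ and $\psi$ only with a factor $\eta=2^{-L}$. This gives the first of three properties that we use repeatedly.

\begin{enumerate}[label=(P\arabic*),itemsep=2pt]
\item From $(\cB,Z,O_{j-1})$, Bob can compute the $\delta$-terms of $y$, $y'$ and $\psi$ to within $2^{-(j+5)U}$. We write $\hat y,\hat y'$ for his resulting versions of $y,y'$.
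\item Given $(Z,O_{j-1},x_j,v_j)$, each remaining cell of $O_j$ is computable by one of the players.
\item Let $\rho\ge2^{-(j+2)U}$ and $|c-x|\le\rho$. Suppose Alice is given $Z$, $O_{j-1}$, $c$, and approximations of $y'(c)$ and $v$ with error at most $2^{2u/3}\rho$. Then she can compute $X_1y(c)$ to within $\rho$.
\end{enumerate}

For (P2), evaluate $\hat y,\hat y'$ at $x_j$ and $p,p'$ at $v_j$, and use the margin property. For (P3), divide \eqref{eq:F} by $2^u$.

The \emph{mirror image} of a statement exchanges Alice with Bob, $x$ with $v$, $Y_1$ with $X_1^\top$, $(y,y')$ with $(p,p')$, and $Z^B$ with $Z^A$. The mirror image of (P3) follows from \eqref{eq:B} and (P1). Alice needs no version of (P1), since she evaluates $p$ and $p'$ exactly.

\begin{lemma}\label{lem:cert}
If $S$ contains $Z$, then $\corr(S,O_j)\le\corr(S)+O(mu)$.
\end{lemma}

\begin{proof}
Let $j\ge1$. Restrict to the rectangle of input pairs that agree with the first four components of $Z$. For each such pair, define $W$ by \eqref{eq:decomp} with our fixed $R_0$, and define $f$ accordingly.

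A candidate certificate $o$ has six cells, with centers $c,c',\bar y,\bar y',\bar p,\bar p'$. Bob computes $\hat\delta$ from the second equation of \eqref{eq:opt}, using $c$ for $x$ and $\tilde X^\top c'+2^{-a}\bar p$ for $X^\top v$. Alice accepts $o$ if $p(c')$ and $p'(c')$ lie in their cells and
\[
|2^uX_1\bar y+\bar y'+(R_A+R_0)c-c'-\beta|\le2^{3u-jU}.
\]
Bob accepts $o$ if $y(c)$ and $y'(c)$, formed with $\hat\delta$, lie in their cells and
\[
|2^uY_1^\top\bar p+\bar p'+(R_B+R_0)^\top c'+\psi(c,\hat\delta)|\le2^{3u-jU}.
\]
The pairs on which both accept form a rectangle $\mathcal R_o$. Our input lies in $\mathcal R_{O_j}$, by \eqref{eq:F}, \eqref{eq:B} and the margin property.

For any pair in $\mathcal R_o$, the tests imply that $Wc+\eta X\hat\delta-\beta-c'$ and $\nabla f(c,\hat\delta)$ have norm at most $2^{O(u)-jU}$. Since $f$ is strongly convex, $(c,c')$ is within $2^{O(u)-jU}$ of that pair's own $(x,v)$. This leaves $2^{O(mu)}$ choices of $(c,c')$. Given the pair and $(c,c')$, Alice's cells are determined, and then so are Bob's. Apply Lemma~\ref{lem:rect}.
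\end{proof}

\subsubsection{Uncertainty Implies Correlation}

Suppose that Alice knows $X_1M$ approximately, while $M$ has no short approximate description. The next lemma shows that she then has information about $M$.

\begin{lemma}\label{lem:spread}
There is a constant $C_0$ with the following property. Let $M$ be a point of $\R^D$ and $1\le q\le D$. Let $\rho>0$ and $C_0\le H\le2^U$ be numbers of complexity $O(\lambda)$. Suppose that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item a point within $2^{3U}\rho$ of $M$ is computable from $S$;
\item some point within $\rho\sqrt{mD}$ of $X_1M$ has complexity at most $\alpha$ given $(\cA,S)$;
\item no point within $H\rho\sqrt D$ of $M$ has complexity at most $C_0(q+m)U$ given $S$.
\end{enumerate}
Then
\[
\I(\cA:M\mid S)+\alpha\ \ge\ \frac m2\log\frac H{C_0}-\frac{\df(X_1\mid S)}q-O(\lambda).
\]
The mirror image also holds.
\end{lemma}

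\begin{proof}
Let $\kappa=\K(M\mid S)$, $\tau=\lfloor C_0(q+m)U/2\rfloor$ and $r=H\rho\sqrt D/2$. By (iii), $\kappa>\tau$. Enumerate the points of complexity at most $\kappa$ given $S$ that lie in the ball from (i). There are at most $2^{\kappa+1}$ of them. Reject a point if at least $2^{\kappa-\tau}$ earlier points lie within distance $r$ of it. Let $\cM$ be the set of accepted points. Every ball of radius $r/2$ contains at most $2^{\kappa-\tau+1}$ points of $\cM$.

We claim that $M\in\cM$. Among the rejected points, greedily select those at distance more than $2r$ from all points selected before. Their $r$-balls are disjoint, so at most $2^{\tau+1}$ are selected, and each has complexity at most $\tau+O(\lambda)$. Every rejected point is within $2r$ of a selected one. So (iii) proves the claim.

Let $\cM_A$ be the set of $M'\in\cM$ for which $X_1M'$ is within $\rho\sqrt{mD}$ of the point in (ii). This set contains $M$ and is enumerable from $(\cA,S)$ and $\alpha$ further bits. Hence $|\cM_A|\ge2^{\kappa-\gamma}$ for an integer $\gamma=\I(\cA:M\mid S)+\alpha+O(\lambda)$. We may assume that $\gamma\le mU$, since otherwise we are done.

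The points of $\cM$ within $r/4$ of an affine subspace of dimension less than $q$ are covered by $2^{O(qU)}$ balls of radius $r/2$. For large $C_0$, they therefore make up at most half of $\cM_A$. Call a tuple $(M_0,\dots,M_q)$ \emph{spread} if each point is at distance at least $r/4$ from the affine span of its predecessors. Then $\cM_A$ contains at least $2^{(q+1)(\kappa-\gamma-1)}$ spread tuples.

Say that a matrix $X'$ with $5U$ digits \emph{fits} a tuple if $|X'(M_i-M_0)|\le3\rho\sqrt{mD}$ for all $i$. By (i), the truncation of $X_1$ fits every tuple from $\cM_A$. If $X'$ fits a tuple, then every real matrix with those digits satisfies the same inequalities with $4$ in place of $3$. A ball of radius $4\rho\sqrt{mD}$ in $\R^m$ has volume $O(\rho\sqrt D)^m$. Applying Fact~\ref{fact:ball} to each row, we see that at most a fraction $(C_0/H)^{mq}$ of all matrices fit a given spread tuple.

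There are at most $2^{(q+1)(\kappa+1)}$ tuples from $\cM$. So the matrices that fit at least $2^{(q+1)(\kappa-\gamma-1)}$ spread tuples form a fraction at most $2^{(q+1)(\gamma+2)}(C_0/H)^{mq}$. This set is enumerable from $S$ and contains the truncation of $X_1$. Thus
\[
\df(X_1\mid S)\ge mq\log(H/C_0)-(q+1)(\gamma+2)-O(\lambda),
\]
and the lemma follows.
\end{proof}

\subsubsection{The Digits Are Learned in Order}

Define the cost of block $j$ at time $t$ by
\[
\cost_j(t)=\max\big\{\K(x_j\mid\cB,Z,\pi_t,O_{j-1}),\ \K(v_j\mid\cA,Z,\pi_t,O_{j-1})\big\}.
\]

\begin{lemma}\label{lem:order}
Let $1\le j\le J$. If $\cost_j(t)\le2h$ and $\cost_{j+1}(t)\le2h$, then $\cost_j(t)=o(h)$.
\end{lemma}

\begin{proof}
We bound Bob's term; the bound on Alice's term is the mirror image. For $i\in\{j,j+1\}$, let $S^i=(Z^B,\pi_t,O_{i-1})$.

\emph{Step 1: $\K(O_i\mid S^i)=O(D\lambda^3)$.} By Lemmas~\ref{lem:window}(e), \ref{lem:rect} and~\ref{lem:cert}, we have $\corr(S^i)=O(mu)$. Form $S'$ by appending $x_i$ and $v_i$ to $S^i$, followed by $\hat y'(x_i)$ and $p'(v_i)$ rounded to $iU$ places. By the hypothesis and \eqref{eq:publish}, $\corr(S')=O(mu)$. Moreover $\K(S'\mid S^i)=O(mU)$.

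Let $M=\hat y(x_i)$. Bob can compute $M$ from $S'$, so $\I(\cA:M\mid S')=O(mu)$. Since $\K(S'\mid Z,T)=O(mDu)$, both $X_1$ and $Y_1$ have deficiency $O(mDu)$ given $S'$.

Apply Lemma~\ref{lem:spread} to $S'$ with $\rho=2^{-iU+\lambda}$, $q=\lceil D/\lambda\rceil$ and $\log H=C\lambda^3$, for a large constant $C$. Hypothesis (i) holds because $S'$ contains $O_{i-1}$. Hypothesis (ii) holds with $\alpha=O(\lambda)$, by (P3). The conclusion would be $\I(\cA:M\mid S')\ge m\lambda^3$, which is false. So (iii) fails: some point within $2^{-iU+O(\lambda^3)}$ of $M$ has complexity $O(D\lambda^3)$ given $S'$. Another $O(D\lambda^3)$ bits then specify the cell of $y(x)$.

The mirror image of Lemma~\ref{lem:spread}, applied to the same $S'$, gives the same bound for the cell of $p(v)$. The remaining parts of $O_i$ have complexity $O(mU)$. This completes Step 1. It follows that $\K(O_{j+1}\mid S^j)\le C_1D\lambda^3$ for a constant $C_1$.

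\emph{Step 2: $x$ lies near a small subspace that Bob can find.} Call a pair of points $(c,z)$ \emph{heavy} if
\[
\K(c,z\mid S^j)\le2C_1D\lambda^3,\qquad|c-x_{j-1}|\le2^{-(j-1)U+u},\qquad|\hat y(c)-z|\le2^{-(j+1)U+2u}.
\]
Here $\hat y$ is computed from $O_{j-1}$. By Step 1, some heavy pair has $c=x_{j+1}$. Bob enumerates the heavy pairs. He keeps the first one, and then keeps a pair whenever its point $c$ is farther than $r=2^{-jU-u}$ from the affine span of the points kept so far.

Let $q=\lfloor m/\lambda^6\rfloor$, and suppose that he keeps $q+1$ pairs $(c_0,z_0),\dots,(c_q,z_q)$. Write $Y_1=Y'+2^{-2u}Y_2$, where $Y'$ is given by $Z^B$ and the entries of $Y_2$ lie in a unit interval. The $\delta$-term of $\hat y$ cancels in differences. So these pairs and $S^j$ determine each $Y_2(c_i-c_0)$ to within $2^{-(j+1)U+O(u)}$. Truncating $Y_1$ to $5U$ digits does not affect this estimate. By Fact~\ref{fact:ball}, each of the $D$ rows of $Y_2$ is confined to a set of volume at most $2^{-q(U-O(u))}$. Therefore
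\begin{align*}
\df(Y_1\mid S^j)&\ge2umD+qD(U-O(u))-O(qD\lambda^3)\\
&\ge2umD+qDU/2 .
\end{align*}
On the other hand, $S^j$ is computable from $(Z,T)$ and $2umD+m^2u$ further bits. So Lemma~\ref{lem:window}(c) gives $\df(Y_1\mid S^j)\le2umD+O(\Delta)$. This is a contradiction, because $qDU=\Theta(mD/\lambda^2)$.

Thus Bob keeps at most $q$ points, and $x_{j+1}$ is within $r$ of their affine span. Given the number of kept points, and $O(U)$ bits for each coordinate in that span, he finds $x$ to within $3r$. By the margin property this determines $x_j$. So $\K(x_j\mid\cB,S^j)=O(qU)=o(h)$. Finally, Bob can compute $Z^B$ from $(\cB,Z)$, so the same bound holds with $Z$ in place of $Z^B$.
\end{proof}

\begin{lemma}\label{lem:times}
There are times $t_1<\dots<t_J$ and levels $\ell_j\in[jU,(j+1)U)$ such that the following holds with $S_j=(Z,\pi_{t_j},O_{j-1})$. We have
\[
\K(x[\ell_j]\mid\cB,S_j)\le h\quad\text{and}\quad\K(v[\ell_j]\mid\cA,S_j)\le h,
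\]
and at least one of these inequalities fails when $\ell_j$ is replaced by $\ell_j+1$.
\end{lemma}

\begin{proof}
At the end of the protocol every cost is $O(\lambda)$. Let $t_j$ be the first time at which $\cost_j\le h$.

We first show that $t_1\ge1$. Given $(X,Y,x_1)$, the first equation of \eqref{eq:opt} determines $\beta$ to within $2^{-U+O(\lambda)}$, because $\|W^{-1}\|\le1$ and the terms containing $\delta$ carry a factor $\eta$. By Lemma~\ref{lem:window}(a), it follows that $\K(x_1\mid X,Y)\ge m(U-O(\lambda))$. Since $Z$ is computable from $(X,Y)$, we get $\cost_1(0)>h$.

Now suppose that $t_j\ge1$. One more transcript bit lowers a cost by at most $O(1)$, so $\cost_j(t_j)\ge h-O(1)$. Lemma~\ref{lem:order} then gives $\cost_{j+1}(t_j)>2h$. Hence $\cost_{j+1}(t)>2h-O(\lambda)>h$ for all $t\le t_j$, and so $t_{j+1}>t_j$.

Let $\ell_j$ be the largest level in $[jU,(j+1)U]$ at which both displayed inequalities hold. They hold at $jU$. They do not both hold at $(j+1)U$, since that would give $\cost_{j+1}(t_j)\le h+O(\lambda)$.
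\end{proof}

\subsubsection{Charging the Phases}

By Lemma~\ref{lem:times}, there is a set $\cJ\subseteq[J]$ of at least $J/6$ indices, all congruent modulo $3$, for which the same player's inequality fails. Passing to the mirror image if necessary, we assume that
\begin{equation}\label{eq:stuck}
\K(x[\ell_j+1]\mid\cB,S_j)>h\qquad\text{for all }j\in\cJ .
\end{equation}
We will sort these indices into three types and show that each type has $o(J)$ members. Set
\[
\nu=\lambda^5,\qquad h'=m/\lambda^6,\qquad\tau=D/\lambda^{11},\qquad H=16C_0 .
\]

\paragraph{Private noise for Bob.} Let $\cG$ be the set of points of the lattice $2^{-2\lambda}\Z^D$ of norm at most $\sqrt D$, and let $[\cdot]$ denote rounding to this lattice. A uniform point of $\cG$ has mean zero and covariance at most $I$. By Markov's inequality, at least half of the points $g_j\in\cG$ satisfy
\begin{equation}\label{eq:noise}
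|X_1g_j|\le\sqrt{mD}\quad\text{and}\quad|Y_1^\top g_j|\le\sqrt{mD}.
\end{equation}
By counting, we can choose such points $g=(g_j)_{j\in\cJ}$ with
\begin{equation}\label{eq:grandom}
\K(g\mid\cA,\cB)\ge|\cJ|\log|\cG|-J-1 .
\end{equation}
Then $\I(g:\cA,\cB)=O(J)$. We add $g$ to Bob's input, and write $\cB^*=(\cB,g)$ and $\corr^*(S)=\I(\cA:\cB^*\mid S)$. Lemma~\ref{lem:rect} and \eqref{eq:publish} apply to $\corr^*$ as well, and $\corr^*(Z)=O(m^2u)$.

\paragraph{The extra messages.} For each $j\in\cJ$ in increasing order, we define a string $E_j$. These strings exist only in the analysis and do not affect the protocol. Let $F_j$ consist of $S_j$ and all earlier strings $E_i$. Each $E_j$ includes $O(\lambda)$ bits recording $t_j$, $\ell_j$, the type of the phase, and the radius $\rho_j$ defined below.

\begin{enumerate}[itemsep=2pt]
\item If $\K(x[\ell_j+1]\mid\cB^*,F_j)\le h/2$, the phase is \emph{skipped} and nothing more is done.

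\item Otherwise, start with $\rho=2^{-(j-1)U+u}$, and let $c$ be $x_{j-1}$ rounded to $2^{-\lambda}\rho\Z^m$. While some point $c'$ has $|c'-x|\le\rho/4$ and $\K(c'\mid\cB^*,F_j,c)\le h'$, halve $\rho$ and replace $c$ by $c'$ rounded to $2^{-\lambda}\rho\Z^m$. This maintains $|c-x|\le\rho$. Let $c_j,\rho_j$ be the final values. Put $c_j$ into $E_j$, together with $\hat y'(c_j)$ rounded to $\rho_j\Z^m$. Let $F_j'$ be $F_j$ with these additions.

\item If some point within $(2H+2)\nu\rho_j\sqrt D$ of $\hat y(c_j)$ has complexity at most $\tau$ given $F_j'$, the phase is \emph{cheap}. Bob enumerates the points of complexity at most $\tau$ and adds to $E_j$ the first one that is this close. Call it $\xi_j$.

\item Otherwise the phase is \emph{noisy}, and Bob adds $M_j=\nu\rho_j\big([\hat y(c_j)/(\nu\rho_j)]+g_j\big)$ to $E_j$.
\end{enumerate}

During the first $3U$ halvings in step 2 we have $\K(c\mid\cB^*,F_j)=O(Uh')=o(h)$. If $\rho$ ever fell below $2^{-\ell_j-u/2}$, it would do so within these halvings. By the margin property, $c$ would then determine $x[\ell_j+1]$, and the phase would have been skipped. So the loop stops, and
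\begin{equation}\label{eq:rho}
2^{-\ell_j-u/2}\le\rho_j\le2^{-(j-1)U+u},\qquad\K(c_j\mid\cB^*,F_j)=o(h).
\end{equation}
Consequently there is one advice string $\Gamma$, of length $o(Jh)$, from which $F_j$ and $E_j$ are computable given $(\cB^*,S_j)$, for every $j\in\cJ$.

\begin{claim}\label{cl:skip}
There are $o(J)$ skipped phases.
\end{claim}

\begin{proof}
Let $\chi_j=x[\ell_j+1]$. If phase $j$ is skipped, then \eqref{eq:stuck} gives $\I(\chi_j:g,\Gamma\mid\cB,S_j)\ge h/3$. The string $S_{j'}$ for the next index $j'\in\cJ$ determines $(S_j,\chi_j)$. By symmetry of information, $\K(g,\Gamma\mid\cB,S_j)$ therefore drops by $h/3-O(\lambda)$ after each skipped phase. It rises by at most $O(\lambda)$ after any other phase. Every $S_j$ is computable from $(\cA,\cB)$, so the total drop is at most
\[
\I(g,\Gamma:\cA,\cB)+O(\lambda)\le|\Gamma|+O(J)=o(Jh).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:noisy}
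There are $O(J/\lambda)$ noisy phases.
\end{claim}

\begin{proof}
Let phase $j$ be noisy. We apply Lemma~\ref{lem:spread} to $M_j$ and $F_j'$, with $\rho=2\nu\rho_j$ and $q=\lceil D/\lambda^{16}\rceil$. Note that $|M_j-\hat y(c_j)|\le2\nu\rho_j\sqrt D$.

Hypothesis (i) follows from \eqref{eq:rho}, since $O_{j-1}$ locates $M_j$ to within $2^{-(j-1)U+2u}$. For (ii), give Alice $v[\ell_j]$, which costs $\alpha=h+O(\lambda)$ bits. By \eqref{eq:rho} and (P3), she computes $X_1y(c_j)$ to within $\rho_j$. By \eqref{eq:noise}, her result is within $\rho\sqrt{mD}$ of $X_1M_j$. Hypothesis (iii) holds because the phase is not cheap and $C_0(q+m)U\le\tau$.

The string $F_j'$ is computable from $(\cB,Z,T,g,\Gamma)$, and $\I(g,\Gamma:\cA,\cB)=o(Jh)=O(\Delta)$. So Lemma~\ref{lem:window}(c) gives $\df(X_1\mid F_j')=O(\Delta)=o(mq)$. Lemma~\ref{lem:spread} now yields $\I(\cA:M_j\mid F_j')\ge m$. Since Bob can compute $M_j$, inequality \eqref{eq:publish} shows that appending it lowers $\corr^*$ by at least $m/2$.

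Now start from $Z$ and, for $j=1,\dots,J$, append in turn:
\begin{itemize}[itemsep=0pt]
\item the transcript up to time $t_j$;
\item the string $E_j$, if $j\in\cJ$;
\item the vectors $x_j$ and $v_j$;
\item the rest of $O_j$.
\end{itemize}
Each of these raises $\corr^*$ by at most $O(h)$. For the first this is Lemma~\ref{lem:rect}. For the others it follows from \eqref{eq:publish}, together with \eqref{eq:rho}, Lemma~\ref{lem:times} and (P2), respectively. As $\corr^*\ge-O(\lambda)$ throughout, the number of noisy phases is $O((m^2u+Jh)/m)=O(J/\lambda)$.
\end{proof}

Let $E$ be the list of all the strings $E_j$. Before counting cheap phases, we show that $E$ says little about $Y_1$.

\begin{claim}\label{cl:def}
$\df(Y_1\mid Z,T,E)=o(JD/\nu^2)$.
\end{claim}

\begin{proof}
Given $(Z,T)$, the two vectors from step 2 cost $O(m\lambda)$ bits per phase. Indeed, they are grid points within $2^{O(\lambda)}$ grid steps of $x$ and $y'(x)$. Each $\xi_j$ costs $O(\tau)$ bits given what precedes it. The total so far is $O(J(m\lambda+\tau))=o(JD/\nu^2)$.

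It remains to treat the points $M_j$. Let $n_0$ be the number of noisy phases. Let $\bar y_j$ be the center of the cell of $y(x)$ in $O_{j+2}$. By \eqref{eq:rho}, $|\bar y_j-y(x)|\le2^{-U/2}\rho_j$. For noisy $j$, define the lattice point
\[
g_j'=M_j/(\nu\rho_j)-[\bar y_j/(\nu\rho_j)],
\]
and let $g'$ be the list of these points. Given $(Z,T)$ and $\rho_j$, the point $g_j'$ determines $M_j$.

Up to an error of norm $2^{-\lambda}$, we have $g_j'=g_j+Y_1(c_j-x)/(\nu\rho_j)$. By \eqref{eq:noise} and Lemma~\ref{lem:window}(b),
\[
|g_j'|^2\le D+2\sqrt{mD}/\nu+D/\nu^2+O(1)\le D(1+O(\nu^{-2})).
\]
By comparing volumes, a ball of this radius contains at most $|\cG|\,2^{O(D/\nu^2)}$ lattice points. Hence $\K(g')\le n_0\log|\cG|+O(n_0D/\nu^2+\lambda)$.

Conversely, $g$ can be recovered from $(\cA,\cB,g')$, the points $g_j$ of the other phases, and $O(Jm\lambda)$ bits describing the $c_j$, the $\rho_j$ and the types. So \eqref{eq:grandom} gives $\K(g'\mid\cA,\cB)\ge n_0\log|\cG|-O(Jm\lambda)$. By Claim~\ref{cl:noisy},
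\[
\I(g':\cA,\cB)=O(n_0D/\nu^2+Jm\lambda)=o(JD/\nu^2).
\]
Since $Z$, $T$ and $Y_1$ are computable from $(\cA,\cB)$, conditioning on $g'$ raises $\df(Y_1\mid Z,T)$ by at most this amount. Finally, $\df(Y_1\mid Z,T)=O(\Delta)$, whereas $JD/\nu^2=mD/\lambda^7$.
\end{proof}

\begin{claim}\label{cl:cheap}
There are $o(J)$ cheap phases.
\end{claim}

\begin{proof}
For cheap $j$, put $z_j=\bar y_j-\xi_j$, with $\bar y_j$ as in the previous proof. Let $Q$ be the orthogonal projection onto the span of all these vectors. It has rank at most $J$ and is computable from $(Z,T,E)$.

Let $\zeta$ be uniform in $[-\frac12,\frac12]^D$ and let $\gamma$ be a standard Gaussian vector. Hoeffding's lemma gives
\[
\mathbb E\,e^{|Q\zeta|^2}=\mathbb E\,e^{\sqrt2\langle Q\gamma,\zeta\rangle}\le\mathbb E\,e^{|Q\gamma|^2/4}\le2^{J/2}.
\]
So a uniform $D\times m$ matrix $Y'$ has $\|QY'\|_F^2\ge t$ with probability at most $2^{Jm/2}e^{-t}$. Truncation to $5U$ digits changes $\|QY'\|_F^2$ by less than $1$. By Claim~\ref{cl:def},
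\begin{equation}\label{eq:energy}
\|QY_1\|_F^2=O\big(Jm+\df(Y_1\mid Z,T,E)\big)=o(JD/\nu^2).
\end{equation}

Fix a cheap $j$, and let $Q_j$ project onto the span of the $z_i$ with $i<j$. Indices in $\cJ$ differ by at least $3$, so $Q_j$ is computable from $F_j$. Put $G_j=Y_1^\top(I-Q_j)Y_1$. By \eqref{eq:energy}, the matrix $Y_1^\top Q_jY_1$ has $o(J/\nu^2)=o(m/\lambda^7)$ eigenvalues above $D/40$. By Lemma~\ref{lem:window}(b), $G_j$ has at most that many eigenvalues below $D/40$.

Up to an error of norm $2^{-\lambda}\rho_j$, we have $z_j=Y_1(x-c_j)+(\hat y(c_j)-\xi_j)$. Thus $|z_j|=O(\nu\rho_j\sqrt D)$, and up to an error of norm $\rho_j$,
\[
Y_1^\top(I-Q_j)z_j=G_j(x-c_j)+Y_1^\top(I-Q_j)\big(\hat y(c_j)-\xi_j\big).
\]
Bob can compute $G_j$ and the last term from $(\cB^*,F_j,c_j)$.

Suppose that the left side had norm at most $D\rho_j/1000$. Then Bob would know $G_j(x-c_j)$ to within $D\rho_j/500$. So he would know, to within $\rho_j/10$, the component of $x-c_j$ in the eigenspaces of $G_j$ with eigenvalue at least $D/40$. The other component can be given to the same accuracy with $O(\lambda)$ bits per dimension, which is $o(h')$ bits in total. He would then have a point within $\rho_j/4$ of $x$, contradicting the stopping rule of step 2.

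Therefore $|Y_1^\top(I-Q_j)z_j|>D\rho_j/1000$. The unit vector $e_j$ in the direction of $(I-Q_j)z_j$ thus satisfies $|Y_1^\top e_j|^2=\Omega(D/\nu^2)$. The vectors $e_j$ are orthonormal and lie in the range of $Q$. So each cheap phase contributes $\Omega(D/\nu^2)$ to $\|QY_1\|_F^2$, and \eqref{eq:energy} proves the claim.
\end{proof}

Every phase is skipped, noisy or cheap. Claims~\ref{cl:skip}, \ref{cl:noisy} and~\ref{cl:cheap} give $|\cJ|=o(J)$, which contradicts $|\cJ|\ge J/6$. This proves Theorem~\ref{thm:two}.\qed

\section{Conclusion and Future Directions}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the worst-case cost of distributed least squares up to logarithmic factors. The powers of the logarithm in the lower bound are large, and we have not tried to reduce them. Two further questions remain.

\paragraph{Well-conditioned inputs.} The instances that force the product $L\log(1/\eps)$ have condition number $2^{\Theta(L)}$. We have not determined the complexity under a promise that $\log\kappa$ is much smaller than $L$.

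\paragraph{Other objectives.} Lemma~\ref{lem:mod} lets the servers evaluate their residuals at a point that is too long to send. It would be interesting to know whether it can also remove the condition number from high-accuracy protocols for other regression losses.

\end{document}
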